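\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\ag{\mathfrak a}
\newcommand\cs{\mathfrak c}
\newcommand\eg{\mathfrak e}
\newcommand\jg{\mathfrak j}
\newcommand\kg{\mathfrak k}
\newcommand\el{\mathfrak l}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\rg{\mathfrak r}
\newcommand\s{\mathfrak s}
\newcommand\tg{\mathfrak t}
\newcommand\ug{\mathfrak u}
\newcommand\vg{\mathfrak v}
\newcommand\z{\mathfrak z}
\newcommand\su{\mathfrak{su}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Span{\operatorname{Span}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\ip{\<\cdot,\cdot\>}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
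\newtheorem*{corollary*}{Corollary}

\begin{document}

\title[Lie Groups With Only Complete Lorentz Metrics]{The Structure of Lie Groups Whose Left-Invariant Lorentz Metrics Are All Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left-invariant metric of indefinite signature on a Lie group need not be geodesically complete. A linear bound on the growth of the adjoint representation is known to make every such metric complete; it holds for compact groups and for $2$-step nilpotent groups. We determine to what extent this bound is necessary. If all left-invariant Lorentz metrics on a connected Lie group are complete, we show that its Lie algebra is $(\kg\oplus\n)\ltimes\vg$, with $\kg$ compact, $\n$ at most $2$-step nilpotent, and $\vg$ an abelian ideal on which the action is given explicitly. It follows that the bound is necessary unless the Lie algebra maps onto one particular algebra of dimension $5$. That algebra is a true exception. We obtain the classification of the groups with only complete left-invariant metrics among all real linear algebraic groups, and among all Lie groups of dimension at most $7$.
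\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We call a connected Lie group $G$ \emph{totally complete} if every left-invariant pseudo-Riemannian metric on $G$ is geodesically complete, and \emph{Lorentz complete} if this holds for the metrics of Lorentz signature. Both properties depend only on the Lie algebra $\g$, and we use the same words for $\g$. This paper concerns the problem of finding the groups that have these properties.

Compact groups are totally complete by a theorem of Marsden \cite{Mar}. Guediri \cite{Gue} proved the same for $2$-step nilpotent groups, and gave an incomplete metric on a $3$-step one. Incomplete metrics also exist on $\mathrm{SL}(2,\br)$ \cite{GL} and on oscillator groups \cite{BM1}. For the general setting see \cite{AP}, and for dimension $3$ see \cite{BM2,CF}. The most general positive result that we know is due to Elshafei, Ferreira, S\'anchez and Zeghib \cite{EFSZ}. Say that $G$ has \emph{linear growth} if
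\begin{equation}\label{eq:growth}
\|\Ad(g)\|\le C\,(1+d(1,g))\quad\text{for all } g\in G,
\end{equation}
where $d$ is a left-invariant Riemannian distance and $C$ is a constant. They proved that such a group is totally complete, and that this accounts for all examples known at the time. To our knowledge the converse has been open, even for nilpotent groups, and no classification has been available beyond dimension $3$.

Our method has a parallel in the work of Nikolayevsky and Wolf \cite{NW} on geodesic orbit Lorentz nilmanifolds. That work extends a theorem of Gordon \cite{Gor} and has been continued in higher signature; see \cite{CZZ}. There the operators $\ad T$ are skew-symmetric on the derived algebra when the latter is nondegenerate. A nilpotent skew-symmetric operator vanishes in definite signature. In Lorentz signature it can be a \emph{null rotation}, which has one Jordan chain of length $3$, ending in a null vector. The $2$-step bound of \cite{NW} is proved by excluding null rotations. Null rotations also appear here. Starting from a chain of length $3$, we build a Lorentz metric in which the end of the chain is null. The parabola traced by the null rotation then solves the geodesic equation, exactly or to principal order, and it reaches infinity in finite time.

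In Section~\ref{s:prel} we recall the Euler equation and prepare some tools for producing incomplete solutions.

In Section~\ref{s:nil} we carry out the null rotation construction. Theorem~\ref{th:nil} is the converse of Guediri's theorem: a nilpotent group of step at least $3$ has an incomplete left-invariant metric in every indefinite signature.

In Section~\ref{s:rankone} we treat extensions of a $2$-step nilpotent algebra by $\br$ or $\su(2)$. A second mechanism appears there, in which the velocity spirals out to infinity.

In Section~\ref{s:structure} we prove the main result, Theorem~\ref{th:main}, which gives the structure of an arbitrary Lorentz complete Lie algebra. Theorem~\ref{th:growth} deduces that Lorentz completeness, total completeness and linear growth are equivalent, unless $\g$ has a certain $5$-dimensional quotient $\jg$. This never happens for an algebraic group.

In Section~\ref{examples} we show that $\jg$ is totally complete, so the converse of the theorem of \cite{EFSZ} is false in general. We also finish the classification in dimensions up to $7$. In higher dimensions we do not decide completeness for all of the algebras of Theorem~\ref{th:main} that map onto $\jg$; see Section~\ref{remarks}.

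\section{Preliminaries}\label{s:prel}

Let $\ip$ be a nondegenerate inner product on $\g$. For a curve $\gamma$ in $G$ we write $x=\gamma^{-1}\gamma'\in\g$ and $p=\<x,\cdot\>\in\g^*$. Geodesics are described by the \textbf{Euler equation} \cite{Arn,AP}.

\begin{proposition}\label{p:euler}
The curve $\gamma$ is a geodesic if and only if
\begin{equation}\label{eq:euler}
p'=p\circ\ad x,\quad\text{that is,}\quad \<x',y\>=\<x,[x,y]\>\ \text{ for all } y\in\g .
\end{equation}
The metric is complete if and only if every solution of \eqref{eq:euler} extends to $\br$.
\end{proposition}

Let $v\in\g$ and $\beta\in\g^*$ be nonzero, with $\beta(v)=0$. Choose $f$ with $\beta(f)=1$ and a complement $\m_0$ to $\br v$ in $\Ker\beta$. As in a Lorentz double extension \cite[Section~4]{NW}, put
\begin{equation}\label{eq:frame}
\<v,v\>=\<f,f\>=0,\qquad \<v,f\>=1,\qquad \m_0\perp v,f,
\end{equation}
with $\m_0$ positive definite. This inner product is Lorentz, and $\<v,\cdot\>=\beta$.

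\begin{proposition}\label{p:hered}
If $\g$ is Lorentz complete, then so is every quotient of $\g$. So is every subalgebra $\el$ that has a complement $\cs$ with $[\el,\cs]\subset\cs$.
\end{proposition}

\begin{proof}
Write $\g=\el\oplus\cs$, where in the first case $\cs$ is the ideal and the subspace $\el$ is identified with $\g/\cs$. Extend a given inner product on $\el$ by making $\cs$ positive definite and orthogonal to $\el$. Then $\<x,[x,y]\>=0$ for $x\in\el$ and $y\in\cs$. So every solution of \eqref{eq:euler} for $\el$ is a solution for $\g$.
\end{proof}

The first of the next two obstructions is the familiar one given by an idempotent of the Euler equation; compare \cite{AP,EFSZ}.

\begin{proposition}\label{p:elem}
In each of the following cases $\g$ is not Lorentz complete.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:real} Some $\ad v$ has a nonzero real eigenvalue.
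\item\label{it:time} $\g=\el\ltimes\z$, where $\z$ is an abelian ideal with a positive definite inner product; $\el=\br T\oplus\el_0$, where $\el_0$ is an ideal of $\el$ acting on $\z$ by skew-symmetric operators; and there are $\mu\in\z^*$ and $c>0$ with $|\mu\circ e^{q\ad T}|\ge c(1+q^2)$ for all $q\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case \eqref{it:real}, rescale $v$ and take $\beta\ne0$ with $\beta\circ\ad v=\beta$. Then $\beta(v)=0$, and $x=-v/t$ solves \eqref{eq:euler} for the inner product \eqref{eq:frame}.

In case \eqref{it:time}, make $\br T$, $\el_0$ and $\z$ orthogonal, with $\<T,T\>=-1$ and $\el_0$ positive definite. Define $z(q)\in\z$ by $\<z,\cdot\>=\mu\circ e^{q\ad T}$ on $\z$, and solve $q'=|z(q)|$, $q(0)=0$. Then $x=q'T+z$ satisfies \eqref{eq:euler} for $y\in\z$. For $y\in\el_0$ both sides vanish. For $y=T$ the equation reads $q''=\<z,[T,z]\>$, which follows by differentiating $q'=|z|$. Finally $q'\ge c(1+q^2)$, so the solution does not extend to all $t>0$.
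\end{proof}

We will also need to pass from approximate solutions to true ones. The following is a variant of the method of Kozlov and Furta \cite{KF}. It allows one rapidly rotating variable $z$, which may be absent.

\begin{proposition}\label{p:asym}
Let $F(y,z)$ and the scalar $h(y)$ be polynomial. Let $\Phi$ and $\Psi$ be polynomial in $(t,y,z)$, with coefficients that are trigonometric polynomials in $s=\log t$. Let $J$ be an invertible skew-symmetric matrix. If $F(y_0,0)=0$ and $h(y_0)\ne0$, then
\begin{equation}\label{eq:asym}
t\,y'=F(y,z)+t\Phi,\qquad t^2z'=h(y)Jz+t\Psi
\end{equation}
has a solution on some interval $(0,t_0]$ that tends to $(y_0,0)$ as $t\to0$.
\end{proposition}

\begin{proof}
We first find a formal solution $y=y_0+\sum_{k\ge1}t^ky_k(s)$, $z=\sum_{k\ge1}t^kz_k(s)$. Its coefficients will be quasi-polynomials, that is, linear combinations of functions $s^j\cos\omega s$ and $s^j\sin\omega s$. The coefficient of $t^k$ in the second equation expresses $h(y_0)Jz_k$ through terms of lower index. In particular $z_1$ is bounded. The coefficient of $t^k$ in the first equation is then a linear differential equation for $y_k$, with constant coefficients and a quasi-polynomial inhomogeneous term. It has a quasi-polynomial solution.

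Let $(\bar y,\bar z)$ be the truncation at order $m$. Divide the second equation of \eqref{eq:asym} by $t$. Then $(\bar y,\bar z)$ satisfies both equations up to $O(t^{m-1})$. For a true solution put $r=(r_1,r_2)=(y-\bar y,z-\bar z)$. The singular term in $t\,r_2'$ is
\[
t^{-1}h(y)Jr_2+t^{-1}\big(h(y)-h(\bar y)\big)J\bar z .
\]
The first summand is orthogonal to $r_2$. In the second, $|\bar z|/t\le 1+\sup|z_1|$ for small $t$. So, while $|r|\le1$ and $t$ is small (depending on $m$),
\[
t\,(r\cdot r')\le C|r|^2+C_mt^{m-1}|r|,
\]
with $C$ independent of $m$. Fix $m>C+1$. The solution with $r(\delta)=0$ then satisfies $|r(t)|\le C_mt^{m-1}/(m-1-C)$ on $[\delta,t_0]$, where $t_0$ does not depend on $\delta$. Let $\delta\to0$ along a sequence for which $r(t_0)$ converges. The limit is the required solution.
\end{proof}

We use this as follows. Give each coordinate on $\g$ a \emph{degree} $d\ge0$. Suppose that the equation for each coordinate of degree $d$ has terms of degree at most $d+1$ only. Those of degree $d+1$ form the \emph{principal part}. Writing each coordinate as $t^{-d}$ times a new variable gives a system $t\,y'=F(y)+t\Phi$. A zero of $F$ is a solution of the principal part in which each coordinate is a constant multiple of $t^{-d}$. If such a solution is unbounded a\-s $t\to0$, the metric is incomplete.

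\section{Null Rotations and the Nilpotent Case}\label{s:nil}

Throughout this section and the next, $q=-2/t$, so that $q'=q^2/2$. We begin with a case in which the null rotation gives an exact solution.

\begin{proposition}\label{p:exact}
Let $v,\xi\in\g$ and $\lambda\in\g^*$ satisfy
\[
(\ad v)^3=0,\qquad \lambda(v)=0,\qquad \lambda\circ\ad\xi=0,\qquad \lambda([v,[v,\xi]])\ne0 .
\]
Then $\g$ is not Lorentz complete.
\end{proposition}

\begin{proof}
Put $\lambda_j=\lambda\circ(\ad v)^j$ and rescale $\xi$ so that $\lambda_2(\xi)=-1$. Let $x_0=\xi$, $x_1=-[v,\xi]$ and $x_2=[v,[v,\xi]]+v$. Since $\lambda_1(\xi)=0$ and every $\lambda_j$ vanishes on $v$,
\[
\big(\lambda_i(x_j)\big)=\left(\begin{smallmatrix}\lambda(\xi)&0&-1\\0&1&0\\-1&0&0\end{smallmatrix}\right).
\]
This matrix is symmetric and of Lorentz signature. So there is a Lorentz inner product on $\g$, positive definite on $\bigcap_j\Ker\lambda_j$, with $\<x_j,\cdot\>=\lambda_j$. Take
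\[
x=x_0+qx_1+\tfrac12q^2x_2=e^{-q\ad v}\xi+\tfrac12q^2v,\quad\text{so that}\quad p=\lambda\circ e^{q\ad v}.
\]
From $\lambda\circ\ad\xi=0$ we get $p\circ\ad(e^{-q\ad v}\xi)=0$. Hence $p\circ\ad x=\frac12q^2\,p\circ\ad v=p'$. This solution is unbounded as $t\to0$.
\end{proof}

A suitable $\xi$ need not exist. In that event we use the same parabola $p=\lambda\circ e^{q\ad v}$ as a first approximation.

\begin{theorem}\label{th:nil}
Let $N$ be a connected nilpotent Lie group of step at least $3$. Then $N$ has an incomplete left-invariant metric in every indefinite signature. In particular, a Lorentz complete nilpotent Lie algebra is abelian or $2$-step nilpotent.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{p:hered} allows any signature on $\cs$. So we may pass to a quotient and assume that the Lie algebra $\n$ is exactly $3$-step nilpotent. Write $\n=\n_1\oplus\n_2\oplus\n_3$, with $\n_3=[\n,[\n,\n]]$ and $\n_2\oplus\n_3=[\n,\n]$.

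If $(\ad v)^2=0$ for all $v$, then $[u,[v,w]]$ is alternating, and so it vanishes by the Jacobi identity. Hence there are $v\in\n$ and $\lambda\in\n^*$ with $\beta:=\lambda\circ(\ad v)^2\ne0$. As $(\ad v)^2$ depends only on $v$ modulo $[\n,\n]$, we may take $v\in\n_1$. The form $\beta$ vanishes on $v$ and on $[\n,\n]$. Choose an inner product as in \eqref{eq:frame} for which the $\n_j$ are mutually orthogonal. The signature of $\m_0$ will play no role.

Write $x=x_1+x_2+x_3$ and $p_j=\<x_j,\cdot\>$. The Euler equation is $p_3'=0$ together with
\begin{align*}
p_2'(y)&=p_3([x_1,y])&&\text{for } y\in\n_2,\\
p_1'(y)&=p_2([x_1,y])+p_3([x_1+x_2,y])&&\text{for } y\in\n_1 .
\end{align*}
Give $x_j$ degree $3-j$. The principal part is obtained by dropping the last term. It has the solution
\[
p_3=\lambda|_{\n_3},\qquad p_2=q\,(\lambda\circ\ad v)|_{\n_2},\qquad p_1=\tfrac12q^2\beta,\qquad x_1=\tfrac12q^2v .
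\]
By Proposition~\ref{p:asym} the metric is incomplete.
\end{proof}

These metrics descend to the quotients $\Gamma\backslash N$. So every compact nilmanifold of step at least $3$ carries an incomplete locally homogeneous Lorentz metric.

\section{Extensions of Rank One}\label{s:rankone}

For a general Lie algebra the chain can be moved by rotations while the solution blows up. We control these rotations in rank one. That will be enough, because of Propositions~\ref{p:hered} and~\ref{p:exact}.

\begin{proposition}\label{p:rankone}
Let $\el$ be Lorentz complete. Let $\ag$ be an ideal, at most $2$-step nilpotent, such that $\el/\ag$ is isomorphic to $\br$ or to $\su(2)$. Let $T\in\el$ and $D=(\ad T)|_\ag$.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:square} $(\ad v)^2=0$ on $\el$ for every $v\in\ag$.
\item\label{it:spiral} $D$ has no nonzero purely imaginary eigenvalue on $\ag'=[\ag,\ag]$.
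\item\label{it:commute} If all eigenvalues of $D$ are purely imaginary, then its generalized eigenspaces $\ag_\mu,\ag_\nu\subset\ag_\bc$ commute, unless $\mu=\nu=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\el=\s\ltimes\ag$, where $\s$ is a line or a Levi subalgebra.

\smallskip
\eqref{it:square} Suppose that $\beta=\lambda\circ(\ad v)^2\ne0$ for some $v\in\ag$ and $\lambda\in\el^*$. Then $v\notin\ag'$ and $\beta(\ag)=0$. Put $\eg=\s\cap\Ker\beta$ and choose $f\in\s$ with $\beta(f)=1$. When $\s=\su(2)$ we take $f$ orthogonal to $\eg$ for the Killing form, so that $[f,\eg]\subset\eg$ and $[\eg,\eg]=\br f$. Write $\ag=\br v\oplus\ug\oplus\ag'$ and use \eqref{eq:frame}, with $\m_0$ the orthogonal sum $\eg\oplus\ug\oplus\ag'$. The formula $\<Jy,y'\>=\beta([y,y'])$ defines an invertible skew-symmetric operator $J$ on $\eg$.

Write $x=\rho f+\eta v+x_\eg+x_\ug+x_{\ag'}$ and $w=\rho f+x_\eg\in\s$. Then
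\[
p=\eta\beta+\<x_\eg,\cdot\>+p_1+p_0,\quad\text{where } p_1=\<\rho f+x_\ug,\cdot\>\text{ and } p_0=\<x_{\ag'},\cdot\> .
\]
Give $\eta$ degree $2$, give $x_\eg$ and $p_1$ degree $1$, and give $p_0$ degree $0$. With dots for terms of lower degree, \eqref{eq:euler} reads
\begin{equation}\label{eq:slow}
\begin{aligned}
p_0'(y)&=p_0([w,y])&&\text{for } y\in\ag',\\
p_1'(y)&=p_1([w,y])+\eta\,p_0([v,y])+\cdots&&\text{for } y\in\br v\oplus\ug,\\
\eta'&=\eta\,p_1([v,f])+\cdots,
\end{aligned}
\end{equation}
together with $x_\eg'=\eta z+(\text{terms of degree}\le2)$. Here $z\in\eg$ is defined by
\[
\<z,y\>=\<Jx_\eg,y\>+p_1([v,y])\quad\text{for } y\in\eg .
\]
We use $z$, of degree $1$, as a coordinate in place of $x_\eg$. Its equation is
\begin{equation}\label{eq:fast}
z'=\eta Jz+(\text{terms of degree}\le2).
\end{equation}
After rescaling by degrees, \eqref{eq:slow} and \eqref{eq:fast} have the form \eqref{eq:asym}, where $h$ is the rescaled $\eta$. Now take
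\[
z=0,\qquad p_0=\lambda|_{\ag'},\qquad p_1=q\,(\lambda\circ\ad v)|_{\br v\oplus\ug},\qquad \eta=\tfrac12q^2 .
\]
As $v$ commutes with $\ag'$, we have $p_1([v,y])=q\beta(y)$ for $y\in\s$. So $x_\eg=0$. Also $\rho=p_1(v)=0$, and hence $w=0$. Thus the principal part of \eqref{eq:slow} is satisfied, and $h(y_0)=2$. Proposition~\ref{p:asym} gives an incomplete geodesic, which is a contradiction.

\smallskip
\eqref{it:spiral} By \eqref{it:square}, $[v,Dv]=0$ for all $v\in\ag$. Polarizing,
\begin{equation}\label{eq:sym}
[Du,u']=[u,Du'],\quad\text{and so}\quad D[u,u']=2[Du,u'],\qquad u,u'\in\ag .
\end{equation}
This holds for every $T$. For two such operators it shows that $[D_1,D_2][u,u']$ equals both $4[[D_1,D_2]u,u']$ and $2[[D_1,D_2]u,u']$. So $[\el,\el]$ acts trivially on $\ag'$, which settles the case $\s=\su(2)$.

Otherwise we may assume that $\el=\br T\ltimes\ag$ and that $D$ has the eigenvalue $2i$ on $\ag'$. Dividing by a $D$-invariant subspace of $\ag'$, we may assume that $\ag'=\bc$ and $D|_{\ag'}=2i$. Then $[Du,u']=i[u,u']$ by \eqref{eq:sym}. Choose $v_1,v_2$ that do not commute, and adjust the identification of $\ag'$ with $\bc$ so that $[v_1,v_2]=1$. For $a\in\bc$ write $av_j=(\Re a)v_j+(\operatorname{Im}a)Dv_j$. Then
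\[
[av_1+bv_2,\,a'v_1+b'v_2]=ab'-ba' .
\]
So $\ag$ is the direct sum of $\bc v_1\oplus\bc v_2$ and its centralizer in $\ag$. This centralizer is $D$-invariant and contains $D^2v_j+v_j$. Write it as $\ug\oplus\ag'$.

Use \eqref{eq:frame} with $v=v_1$ and $f=T$. For $\m_0$ take the orthogonal sum of $\br\, iv_1$, $\bc v_2$, $\ug$ and $\ag'$, with the standard norms on the three summands other than $\ug$. Write
\[
x=\rho T+(\eta+i\sigma)v_1+wv_2+r+\zeta,\qquad u=\rho+i\sigma,
\]
where $w\in\bc$, $r\in\ug$ and $\zeta\in\ag'$. Then $p(T)=\eta$, $p(av_1)=\Re(\bar ua)$, $p(bv_2)=\Re(\bar wb)$, and $p(c)=\Re(\bar\zeta c)$ for $c\in\ag'$. Give $\zeta,u,r,w,\eta$ the degrees $0,1,1,2,3$. The principal part of \eqref{eq:euler} is
\begin{equation}\label{eq:spiral}
\begin{gathered}
\zeta'=-2i\rho\zeta,\qquad u'=-i\rho u-\zeta\bar w+\rho L_1r,\qquad r'=\rho L_2r,\\
w'=-i\rho w+\eta\zeta,\qquad \eta'=-\sigma\eta,
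\end{gathered}
\end{equation}
for certain linear maps $L_1$ and $L_2$. Substitution shows that \eqref{eq:spiral} is solved by
\[
\zeta=t^{-2i},\qquad u=(1+3i)\,t^{-1},\qquad r=0,\qquad w=(4-2i)\,t^{-2-2i},\qquad \eta=-10\,t^{-3}.
\]
The system \eqref{eq:spiral} is invariant under $(\zeta,w)\mapsto(e^{i\theta}\zeta,e^{i\theta}w)$. Rescale by degrees, and also remove the factor $t^{-2i}$ from $\zeta$ and $w$. The full equation becomes $t\,y'=F(y)+t\Phi$, with $\Phi$ trigonometric in $\log t$, and the solution above becomes a zero of $F$. Proposition~\ref{p:asym} again gives a contradiction.

\smallskip
\eqref{it:commute} By \eqref{eq:sym}, $[P(D)u,u']=[u,P(D)u']$ for every polynomial $P$. Taking $P(D)$ to be a spectral projection gives $[\ag_\mu,\ag_\nu]=0$ for $\mu\ne\nu$. For $\mu\ne0$ we have $[\ag_\mu,\ag_\mu]\subset\ag'_\bc\cap\ag_{2\mu}$, which is zero by \eqref{it:spiral}.
\end{proof}

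\section{The Structure Theorem}\label{s:structure}

Let $\kg$ be semisimple and $\n$ nilpotent. By a \emph{Jordan module} for $\kg\oplus\n$ we mean the real vector space $\bc^2$, with $\kg$ acting trivially and $x\in\n$ acting by
\begin{equation}\label{eq:jordan}
\alpha(x)\begin{pmatrix}i&1\\0&i\end{pmatrix},\qquad\text{where } 0\ne\alpha\in\n^* \text{ and } \alpha([\n,\n])=0 .
\end{equation}
When $\kg=0$ and $\n=\br$, we denote the $5$-dimensional semidirect product $\br\ltimes\bc^2$ by $\jg$. We call a module \emph{Euclidean} if the action on it is skew-symmetric for some positive definite inner product.

\begin{theorem}\label{th:main}
Let $\g$ be a Lorentz complete Lie algebra. Then $\g=(\kg\oplus\n)\ltimes\vg$, where $\kg$ is compact semisimple, $\n$ is at most $2$-step nilpotent, and $\vg$ is an abelian ideal. As a $(\kg\oplus\n)$-module, $\vg$ is the direct sum of a Euclidean module and a number, possibly zero, of Jordan modules.
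\end{theorem}

\begin{proof}
Let $\rg$ be the radical of $\g$ and $\kg$ a Levi subalgebra. Call a vector space decomposition $\g=\kg\oplus\n\oplus\vg$ \emph{adapted} if $\rg=\n\oplus\vg$, where $\n$ is a nilpotent subalgebra commuting with $\kg$ and $\vg$ is a $(\kg\oplus\n)$-submodule with no trivial composition factor. To obtain one, let $\n$ be a Cartan subalgebra of the centralizer $\rg^\kg$, and let $\vg$ be the sum of $[\kg,\rg]$ and the Fitting complement of $\n$ in $\rg^\kg$. Adapted decompositions pass to quotients. We show by induction on $\dim\g$ that every adapted decomposition has the stated properties.

A noncompact $\kg$ would contain $\mathfrak{sl}(2,\br)$, so $\kg$ is compact by Proposition~\ref{p:elem}\eqref{it:real}. The subalgebra $\n$ has the invariant complement $\kg\oplus\vg$. By Proposition~\ref{p:hered} and Theorem~\ref{th:nil} it is at most $2$-step nilpotent. So we may assume that $\vg\ne0$.

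The ideal $\m=[\g,\rg]$ contains $\vg$ and $[\n,\n]$, and it annihilates every irreducible finite-dimensional $\g$-module \cite[Chapter~I, \S5.3]{Bou}. Let $\z\subset\m$ be a minimal ideal of $\g$. Then $[\m,\z]=0$ and $\z$ is an irreducible $(\kg\oplus\n)$-module. So either $\z\subset\vg$, or $\z\subset\n$ and $\z$ is central in $\g$. By the induction hypothesis for $\g/\z$,
\begin{equation}\label{eq:ind}
[\vg,\vg]\subset\z,\ \text{ and $(\vg+\z)/\z$ is a sum of Euclidean and Jordan modules.}
\end{equation}

\smallskip
\emph{The module $\z$ is Euclidean.} The operators by which $\n$ acts on $\z$ commute with the action of $\g$. By Schur's Lemma they lie in a copy of $\br$ or $\bc$. So, for a suitable positive definite inner product, each $(\ad x)|_\z$ is the sum of a real scalar $\chi(x)$ and a skew-symmetric operator. Here $\chi$ is a character of $\g$. Suppose that $\chi(T)=1$ for some $T\in\n$. The eigenvalues of $\ad T$ on $\z$ have real part $1$, and those on $\g/\z$ are purely imaginary by \eqref{eq:ind}. The generalized eigenspaces for the latter add up to a subalgebra $\el$ that contains $T$, and $\g=\el\ltimes\z$. This contradicts Proposition~\ref{p:elem}\eqref{it:time}, with $\el_0=\el\cap\Ker\chi$. Hence $\chi=0$.

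\smallskip
Let $\tg$ be a Cartan subalgebra of $\kg$ and put $\h=\tg\oplus\n$. We now know that $\h$ acts on $\g$ with purely imaginary eigenvalues. So $\g_\bc=\bigoplus_{a\in\h^*}\g_a$, where $\ad x-ia(x)$ is nilpotent on $\g_a$ for every $x\in\h$. Put $\vg_a=\vg_\bc\cap\g_a$, and call $a$ a weight of $\vg$ if $\vg_a\ne0$. Weights vanish on $[\n,\n]$ and on $\z\cap\n$.

\smallskip
\emph{Proportional weights.} Let $c\ne0$ be a weight of $\vg$, and let $\el=\g\cap\bigoplus_{a\in\br c}\g_a$. The remaining weight spaces give an invariant complement, so $\el$ is Lorentz complete. Put
\[
\ag=\Ker c\oplus(\vg\cap\el),\qquad\text{where }\Ker c\subset\h .
\]
This contains $[\n,\n]$ and $\z\cap\el$, and it is an ideal of $\el$ by \eqref{eq:ind}. At most one pair of roots of $\kg$ is proportional to $c$, so $\el/\ag$ is $\br$ or $\su(2)$.

In a Euclidean or Jordan module, an element of $\h$ annihilates every weight space whose weight vanishes on it. So $\Ker c$ annihilates $\z\cap\el$, and by \eqref{eq:ind} it maps $\vg\cap\el$ into $\z\cap\el$. Therefore
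\[
[\ag,\ag]\subset[\Ker c,\Ker c]+\z\cap\el .
\]
The second summand commutes with $\ag$. The first commutes with $\h$, and by the Jacobi identity it commutes with $\vg\cap\el$. So $\ag$ is at most $2$-step nilpotent. Apply Proposition~\ref{p:rankone}\eqref{it:commute} to an element $T\in\h$ with $c(T)=1$. As $c$ was arbitrary, we obtain
\begin{gather}
[\Ker c,\vg_c]=0\quad\text{for all } c\ne0,\label{eq:kerc}\\
[\vg_a,\vg_b]=0\quad\text{if $a$ and $b$ are linearly dependent and not both zero.}\label{eq:dep}
\end{gather}

\smallskip
\emph{Independent weights.} Suppose that $a$ and $b$ are linearly independent and $[\vg_a,\vg_b]\ne0$. Put $c=a+b$. Then $\z_\bc\cap\g_c\ne0$, so $\z\subset\vg$. Choose $\xi\in\Ker c$ with $a(\xi)\ne0$, and put $D=\ad\xi$. Since $a(\xi)\ne b(\xi)$, the argument for Proposition~\ref{p:rankone}\eqref{it:commute} shows that there are $e\in\vg_a$ and $e'\in\vg_b$ with $[e,De']\ne[De,e']$. Let $v=e+e'+\bar e+\bar e'\in\vg$. The $\vg_c$-component of $[v,Dv]$ is $[e,De']+[e',De]\ne0$. So we can choose $\lambda\in\g^*$ that vanishes on $\kg\oplus\n$ and on all $\vg_d$ with $d\ne\pm c$, and satisfies
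\[
\lambda([v,[v,\xi]])=-\lambda([v,Dv])\ne0 .
\]
Then $\lambda(v)=0$, and $\lambda\circ\ad\xi=0$ by \eqref{eq:kerc}. Also $\ad v$ maps $\g$ into $\vg$, maps $\vg$ into $\z$, and annihilates $\z$. This contradicts Proposition~\ref{p:exact}.

\smallskip
\emph{The zero weight.} The centralizer $\vg^\kg$ has no zero weight. So $\vg_0$ lies in $[\kg,\vg]_\bc$, and it is spanned by vectors $[X,e]$, where $X\in\kg_\bc$ is a root vector for a root $-a$ and $e\in\vg_a$. For $e'\in\vg_0$,
\[
[[X,e],e']=[X,[e,e']]-[e,[X,e']]=0
\]
by \eqref{eq:dep}. We have now shown that $[\vg,\vg]=0$, so $\vg$ is an abelian ideal.

\smallskip
\emph{The module structure.} We have $\vg=[\kg,\vg]\oplus\vg^\kg$. If $c|_\tg\ne0$, then $\h=\tg+\Ker c$, so by \eqref{eq:kerc} each $x\in\n$ acts on $\vg_c$ by the scalar $ic(x)$. These spaces $\vg_c$ generate $[\kg,\vg]_\bc$ as a $\kg$-module. Hence $\n$ acts on $[\kg,\vg]$ by commuting semisimple operators with purely imaginary eigenvalues, and $[\kg,\vg]$ is Euclidean.

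Now let $c$ be a weight of $\vg^\kg$, so that $c\ne0$ and $c|_\tg=0$. Choose $T\in\n$ with $c(T)=1$. The ideal $\ug=\vg^\kg\cap(\vg_c\oplus\vg_{-c})$ has a complementary subalgebra, namely the sum of $\kg\oplus\n$ and the other summands of $\vg$. By \eqref{eq:kerc}, a codimension one ideal of that subalgebra, not containing $T$, acts trivially on $\ug$. For a suitable complex structure on $\ug$ we have $(\ad T)|_\ug=i+E$, with $E$ complex linear and nilpotent. If $\mu\circ E^2\ne0$ for some $\mu\in\ug^*$, then $|\mu\circ e^{q\ad T}|$ is comparable to the norm of $\mu\circ e^{qE}$. That is a nowhere vanishing polynomial of degree at least $2$, contrary to Proposition~\ref{p:elem}\eqref{it:time}. So $E^2=0$. The Jordan form of $E$ now splits $\ug$ into Euclidean planes and Jordan modules.
\end{proof}

We can now compare completeness with the growth condition. The identity in \eqref{it:skew} below is the one that geodesic orbit nilmanifolds satisfy on a nondegenerate derived algebra \cite{Gor,NW}.

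\begin{theorem}\label{th:growth}
Let $G$ be a connected Lie group whose Lie algebra $\g$ has radical $\rg$. The following are equivalent.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:form} $\g$ has the form given in Theorem~\ref{th:main}, with $\vg$ Euclidean.
\item\label{it:skew} $\g/\rg$ is compact, and $[\g,\rg]$ has a positive definite inner product such that $\<[T,X],X\>=0$ for all $T\in\g$ and $X\in[\g,\rg]$.
\item\label{it:lin} $G$ has linear growth.
\item\label{it:tot} $G$ is totally complete, and $\jg$ is not a quotient of $\g$.
\item\label{it:lor} $G$ is Lorentz complete, and $\jg$ is not a quotient of $\g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume \eqref{it:form}. Then $[\n,\n]$ acts on $\vg$ by nilpotent skew-symmetric operators, so it acts trivially and is central in $\g$. As $[\g,\rg]\subset[\n,\n]\oplus\vg$, we get \eqref{it:skew}.

Assume \eqref{it:skew}. Both $[\g,\rg]$ and $\g/[\g,\rg]$ are Euclidean $\g$-modules. So $\Ad(g)$ is block triangular with orthogonal diagonal blocks. The off-diagonal block satisfies $\|B(gg')\|\le\|B(g)\|+\|B(g')\|$, which gives \eqref{eq:growth}.

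Assume \eqref{it:lin}. Total completeness is the theorem of \cite{EFSZ}. Briefly, \eqref{eq:euler} gives $p(t)=p(0)\circ\Ad(\gamma(t))$ when $\gamma(0)=1$. So $|x(t)|\le C'(1+\int_0^t|x|)$, and Gronwall's inequality applies. Now suppose that $\g$ maps onto $\jg$. Let $T\in\jg$ act on $\bc^2$ by the matrix $i+E$ in \eqref{eq:jordan}, take $e\in\bc^2$ with $Ee\ne0$, and lift $T$ and $e$ to $\g$. For $t\in2\pi\mathbb N$, the element
\[
g_t=\exp(tT)\exp(te)\exp(-tT)\exp(-te)
\]
is at distance $O(t)$ from $1$. It acts on $\jg$ as $\exp(t^2\ad(Ee))$, which sends $T$ to $T-it^2Ee$. This contradicts \eqref{eq:growth}, so \eqref{it:tot} holds.

Clearly \eqref{it:tot} implies \eqref{it:lor}. Assume \eqref{it:lor} and apply Theorem~\ref{th:main}. If $\vg$ had a Jordan summand, with character $\alpha$, then dividing by $\kg$, $\Ker\alpha$ and the other summands would give $\jg$. So \eqref{it:form} holds.
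\end{proof}

For many groups the exceptional quotient cannot occur, and the classification is then complete.

\begin{corollary*}
Let $G$ be a connected Lie group whose Lie algebra is that of a real linear algebraic group. Then $G$ is totally complete if and only if it is Lorentz complete, if and only if it has linear growth, if and only if $\g=(\kg\oplus\n)\ltimes\vg$ with $\kg$ compact semisimple, $\n$ at most $2$-step nilpotent and $\vg$ a Euclidean abelian ideal.
\end{corollary*}

\begin{proof}
The algebra $\ad\g$ contains the nilpotent part of each of its elements, and this property passes to quotients. It fails for $\jg$, because every inner derivation of $\jg$ acts on $\bc^2$ as a real multiple of $i+E$.
\end{proof}

In the same way, an exponential solvable Lie group is Lorentz complete only if it is at most $2$-step nilpotent. Indeed, no $\ad x$ then has a nonzero purely imaginary eigenvalue, so $\g$ acts trivially on the ideal $\vg$ of Theorem~\ref{th:main}.

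\section{Examples Related to the Growth Condition}\label{examples}

In this section we show that the Jordan modules of Theorem~\ref{th:main} do occur.

\begin{proposition}\label{p:almost}
Let $\g=\br T\ltimes\br^m$, where $D=(\ad T)|_{\br^m}$ has purely imaginary eigenvalues and Jordan blocks of size at most $2$. Then $\g$ is totally complete.
\end{proposition}

\begin{proof}
Take any nondegenerate inner product on $\g$, and let $(\cdot,\cdot)$ be the dual one on $\g^*$. Define $\alpha\in\g^*$ by $\alpha(T)=1$ and $\alpha(\br^m)=0$. For a solution of \eqref{eq:euler}, write $x=\rho T+w$ with $w\in\br^m$, and $p=\eta\alpha+\mu$ with $\mu(T)=0$. Then
\[
\mu'=\rho\,\mu\circ D,\qquad \eta'=-\mu(Dw),\qquad \rho=(\alpha,\alpha)\eta+(\alpha,\mu).
\]
Put $\theta=\int_0^t\rho$. Then $\mu=\mu(0)\circ e^{\theta D}$, and so $|\mu|\le C(1+|\theta|)$.

If $(\alpha,\alpha)\ne0$, conservation of $(p,p)$ gives $|\eta|\le C(1+|\mu|)$. If $(\alpha,\alpha)=0$, then $\rho$ does not involve $\eta$. In both cases $|\theta'|\le C(1+|\theta|)$, so $\theta$ and $\mu$ are bounded on bounded intervals. Then $\eta$ is bounded there too, since $|\eta'|\le C|\mu|(|\eta|+|\mu|)$.
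\end{proof}

Combining this with the previous section, we obtain the following.

\begin{theorem}\label{th:examples}
A connected Lie group with Lie algebra $\jg$ is totally complete and does not have linear growth. No group of smaller dimension has both properties. A Lie algebra of dimension at most $7$ is totally complete if and only if it is Lorentz complete, if and only if it has the form given in Theorem~\ref{th:main}.
\end{theorem}

\begin{proof}
The first two statements follow from Proposition~\ref{p:almost} and Theorem~\ref{th:growth}. For the last, it remains to show that an algebra of the form in Theorem~\ref{th:main}, with a Jordan summand and $\dim\g\le7$, is totally complete. Moving trivial summands of $\vg$ into $\n$, we may assume that there are none. The Jordan summand has dimension $4$ and $\n\ne0$, so $\kg=0$. If $\vg$ has another summand, that summand is a plane and $\n=\br$. If not, then $\dim\n\le3$, so $\Ker\alpha$ is abelian and $\Ker\alpha\oplus\vg$ is an abelian ideal of codimension $1$. In both cases Proposition~\ref{p:almost} applies.
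\end{proof}

\section{Remarks}\label{remarks}

Theorem~\ref{th:main} holds for every connected Lie group. It shows that the nilradical of a Lorentz complete algebra is at most $2$-step nilpotent, since an element of $\n$ that acts nilpotently on $\vg$ acts trivially. This is the same bound as for geodesic orbit nilmanifolds in \cite{Gor}, and in \cite{NW} when the derived algebra is nondegenerate.

The cases that we leave open are the algebras of Theorem~\ref{th:main} that have a Jordan summand and no abelian ideal of codimension $1$. They begin in dimension $8$, for example with $\su(2)\oplus\jg$. None of them has linear growth, and none is algebraic. Is $\jg\oplus\jg$ Lorentz complete? A negative answer would show that completeness is not preserved by direct products. And is there a Lorentz complete group that is not totally complete? By our results it would have to be one of these remaining cases.

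\end{document}
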